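\documentclass[letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{setup}[theorem]{Set-up}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\WP}{\omega_{\mathrm{WP}}}
\newcommand{\KE}{\omega_{\mathrm{KE}}}
\newcommand{\cM}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\ddbar}{i\partial\bar\partial}

\begin{document}

\title[The optimal Arakelov constant in large variation]{The optimal Arakelov constant for families of curves of large variation}
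\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit of the best constant in the Arakelov inequality for families of curves over higher dimensional bases, as the variation of the family grows. Hodge theory gives the constant $v/(v+1)$ for variation $v$. We show that this is not optimal for any $v\geq 2$ and that the optimal constants tend to $9/13$, with the universal curves as asymptotically extremal families. The resulting bound on heights is sharp up to a bounded factor. As an application, the K\"ahler--Einstein and the rescaled Weil--Petersson metric of $\cM_g$ are shown to nearly agree, on average, in all but a bounded number of directions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Arakelov inequality bounds the height of a family of varieties in terms of its base and its discriminant. The first one was the boundedness step in Arakelov's proof of Shafarevich's conjecture \cite{Ara71}. In the form given by Vojta \cite{Voj88}, it says that a stable family $f:X\to B$ of curves of genus $g\geq 2$ over a curve, non-isotrivial and smooth outside $D\subset B$, satisfies
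\[
  K_{X/B}^2\leq (2g-2)\deg(K_B+D). \tag{$\star$}
\]

Viehweg asked for analogues over bases of any dimension \cite{Vie08}. Kov\'acs and Taji proved one for canonically polarized fibers, with a constant that is not explicit \cite{KT24}. Explicit constants were found by Shentu \cite{She26}, and the strongest bounds to date are due independently to Pfammatter \cite{Pfa26} and Xu \cite{Xu26}. Their coefficient is optimal for abstract variations of Hodge structure, where ball quotients attain it \cite{Xu26}. Pfammatter asks whether it remains optimal for actual families once the Kodaira--Spencer map has rank greater than one \cite[\S1.5]{Pfa26}. We study this question for the sheaves $f_*\omega^m_{X/B}$ of a family of curves, the case with which the subject began.

\begin{setup}\label{setup}
Let $B$ be a smooth complex projective variety of dimension $d$, let $D\subset B$ be a reduced simple normal crossing divisor, and set $V=B\setminus D$. Let $f:X\to B$ be a stable family of curves of genus $g\geq2$ that is smooth over $V$. Its \emph{variation} $\Var(f)$ is the dimension of the image of $B$ in $\Mbar_g$. We set $\kappa_f=f_*(K_{X/B}^2)$. For a nef $\mathbb Q$-divisor $H$ and a vector bundle $\mathcal E$ on $B$ we write $\mu_H(\mathcal E)=c_1(\mathcal E)\cdot H^{d-1}/\rank\mathcal E$.
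\end{setup}

\begin{definition}[Arakelov constants]\label{def:constant}
For an integer $v\geq1$, let $\mathfrak a(v)$ be the smallest real number such that
\[
  \mu_H\big(f_*\omega^m_{X/B}\big)\leq m\cdot\mathfrak a(v)\cdot\mu_H\big(\Omega^1_B(\log D)\big),
  \qquad H=K_B+D,
\]
for every $m\geq2$ and every family as in Set-up~\ref{setup} with $\Var(f)\leq v$ and $K_B+D$ nef.
\end{definition}

The results of \cite{Pfa26,Xu26} give $\mathfrak a(v)\leq v/(v+1)$, a bound that tends to $1$. Our main result identifies the true limit.

\begin{theorem}[see Theorems~\ref{thm:precise} and~\ref{thm:sharp} for precise versions]\label{thm:main}
There is an absolute constant $C$ such that, for every $v\geq1$,
\begin{equation}\label{eq:cv}
  \frac9{13}-\frac Cv\;\leq\;\mathfrak a(v)\;\leq\; c_v:=\min\Big\{\frac{3v-1}{4v},\,\frac9{13}\Big\}.
\end{equation}
In particular, $\mathfrak a(v)<v/(v+1)$ for all $v\geq2$, and $\lim_{v\to\infty}\mathfrak a(v)=9/13$.
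\end{theorem}

The first values of $c_v$ are $1/2$, $5/8$, $2/3$ and $11/16$, and $c_v=9/13$ for $v\geq5$. For $d=1$ and $m\to\infty$ the upper bound is $(\star)$. The lower bound comes from the universal curve over $\Mbar_g$, and the number $13$ is the one in the formula $K_{\Mbar_g}=13\lambda-2\delta$. So in large variation the moduli space itself, rather than a ball quotient, sets the limit for all families of curves.

\begin{remark}[What is not proved]
The improvement is obtained only for fibers of dimension one. It concerns the whole sheaf $f_*\omega^m_{X/B}$, while \cite{Pfa26,Xu26} also bound its subsheaves, and for those we do not settle Pfammatter's question. We do not compute $\mathfrak a(v)$ for any fixed $v$. For fibers of higher dimension we only obtain a lower bound on the optimal constant, see Remark~\ref{rem:higher}.
\end{remark}

\subsection{Bounding heights}
The class $\kappa_f$ is pulled back from an ample class on $\Mbar_g$. As in \cite{KT24}, its volume is therefore a height for the moduli map.

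\begin{theorem}\label{thm:height}
In Set-up~\ref{setup}, if $K_B+D$ is nef, then
\begin{equation}\label{eq:height}
  \vol(\kappa_f)\leq\Big(\frac{36\,(g-1)}{13\,d}\Big)^{d}\vol(K_B+D).
\end{equation}
For each $g\geq3$ there is a family with $d=\Var(f)=3g-3$ for which the right hand side exceeds the left by a factor of at most $e^{\pi^2/13}+o(1)$, as $g\to\infty$.
\end{theorem}

Here $e^{\pi^2/13}<2.14$. On the same families the bound of \cite[Cor.~1.4]{Pfa26} is too large by a factor of order $(13/9)^d$.

\subsection{The K\"ahler--Einstein metric of $\cM_g$}
Both theorems come from a pointwise estimate. Since that estimate is nearly an equality on $\cM_g$, it gives information about the complete K\"ahler--Einstein metric $\KE$ of Cheng, Mok and Yau \cite{CY80,MY83}. We normalize $\Ric(\KE)=-\KE$, and the Weil--Petersson form $\WP$ as in Notation~\ref{not:WP}.

\begin{theorem}\label{thm:KE}
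Let $g\geq3$ and let $x_1,\dots,x_{3g-3}$ be the eigenvalues of $\frac{13}{12\pi}\WP$ with respect to $\KE$. Then $\sum_ix_i\leq3g-3$ at every point of $\cM_g$. Moreover, writing $\mathbb E_g$ for the average over $\cM_g$ with respect to the Weil--Petersson volume,
\[
  \limsup_{g\to\infty}\;\mathbb E_g\Big[\exp\sum_i\big(x_i-1-\log x_i\big)\Big]\leq e^{\pi^2/13}.
\]
\end{theorem}

The function $x-1-\log x$ is non-negative and convex, and vanishes only at $x=1$. So for each $\epsilon>0$ the average number of eigenvalues outside $[1-\epsilon,1+\epsilon]$ is bounded independently of $g$.

\subsection{Outline of the proof}
We give $V$ a complete K\"ahler metric $\omega$ with $\Ric(\omega)\geq-\omega$ and bound the trace of the Weil--Petersson form by a Schwarz lemma. This requires a lower bound for the sum of the bisectional curvatures over all pairs of vectors in a frame. The curvature tensor has two terms. The usual estimate keeps only the contribution of the constant functions to each, and yields $v/(v+1)$. In that estimate the second term is smaller than the first by a factor of $v$.

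We show in Section~\ref{sec:curvature} that the second term does not decay. It is always at least $4/9$ of the standard lower bound for the first, by a mean value inequality for holomorphic quadratic differentials on the disc. This gives $1+4/9=13/9$. A spectral argument does better when $v\leq4$. Section~\ref{sec:schwarz} contains the Schwarz lemma. In Section~\ref{sec:arakelov} we integrate it, and we use Mirzakhani's volume estimates to show that almost nothing is lost on $\Mbar_g$.

\subsection{Related results}
Canonical class inequalities over higher dimensional bases go back to Lu, Tan and Zuo \cite{LTZ17}. The idea of deducing $(\star)$ from the Weil--Petersson curvature and Yau's Schwarz lemma \cite{Yau78} is due to Liu \cite{Liu96}. The factor $v/(v+1)$ is also the one in Royden's Schwarz lemma \cite{Roy80}. For $d=1$, refinements of $(\star)$ and the equality case for subsheaves are studied in \cite{CS26,SK26,HLZ26}.

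Lemma~\ref{lem:mean} sharpens an inequality of Wolf \cite{Wolf12}, who obtained it with $1/3$ in place of $4/9$. The model computation on the disc is essentially the one by which Takhtajan and Teo found that the universal Teichm\"uller space is Einstein with constant $-13/(12\pi)$ \cite{TT06}. What we add is that the value on the disc bounds the curvature of every family of compact curves, together with the consequences stated above.

\section{Preliminaries and background}

\subsection{The Weil--Petersson metric}

\begin{notation}\label{not:curve}
Let $F$ be a smooth projective curve of genus $g\geq2$. In a local coordinate, its hyperbolic area form is $dA=i\gamma\,dz\wedge d\bar z$, with $\partial_z\partial_{\bar z}\log\gamma=\gamma$. The total area is
\[
  a=4\pi(g-1).
\]
For functions on $F$ we write $\langle\phi,\psi\rangle=\int_F\phi\bar\psi\,dA$. Set
\[
  \Box=-\gamma^{-1}\partial_z\partial_{\bar z},\qquad G=(1+\Box)^{-1}.
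\]
The operator $\Box$ is real, self-adjoint and non-negative. Hence $G$ is self-adjoint and positive, and $G1=1$. By the maximum principle $G$ preserves non-negative functions. For $q\in H^0(F,\omega_F^2)$, written locally as $q(z)\,dz^2$, the function $|q|^2_\gamma=|q(z)|^2\gamma^{-2}$ is globally defined.
\end{notation}

\begin{notation}\label{not:WP}
A tangent vector to Teichm\"uller space at $F$ is a harmonic Beltrami differential $A=\bar q/\gamma$, with $q\in H^0(F,\omega_F^2)$. For two of them the product $A\bar A'$ is a function, and the Weil--Petersson product is $h(A,A')=\int_FA\bar A'\,dA$. We set $\WP=i\sum h_{j\bar k}\,dt_j\wedge d\bar t_k$, with no factor $1/2$. For a smooth family of curves over a complex manifold $M$, we denote the pullback of this form to $M$ by $\WP$ as well.
\end{notation}

We use the sign convention in which the curvature tensor of $h$ is $R_{i\bar jk\bar l}=\partial_k\partial_{\bar l}h_{i\bar j}$ at the center of normal coordinates. Negative curvature thus corresponds to positive $R$.

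\begin{fact}[Tromba \cite{Tro86}, Wolpert \cite{Wol86}]\label{fact:curvature}
For harmonic Beltrami differentials $A_i$,
\[
  R(A_i,\bar A_j,A_k,\bar A_l)=\int_FG(A_i\bar A_j)\,A_k\bar A_l\,dA+\int_FG(A_i\bar A_l)\,A_k\bar A_j\,dA.
\]
\end{fact}

\begin{fact}[Wolpert \cite{Wol86,Wol90}]\label{fact:class}
In Set-up~\ref{setup} with $d=1$, we have $\int_V\WP=2\pi^2K_{X/B}^2$.
\end{fact}

\subsection{Divisor classes and volumes}

\begin{fact}[\cite{Mum77,HM82,CH88,Xia87}]\label{fact:classes}
Let $\lambda$ be the Hodge class and $\delta$ the boundary class of the stack $\Mbar_g$, and let $\pi$ be the universal curve. Then
\[
  \kappa=12\lambda-\delta,\qquad K_{\Mbar_g}+\delta=13\lambda-\delta,\qquad c_1(\pi_*\omega_\pi^m)=\lambda+\tbinom m2\kappa\quad(m\geq1).
\]
The class $\lambda$ is nef and $\kappa$ is ample. On a complete curve that meets $\cM_g$ we have the slope inequality $4(g-1)\deg\lambda\leq g\deg\kappa$.
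\end{fact}

\begin{fact}[Mirzakhani {\cite[\S3]{Mir13}}]\label{fact:volumes}
The volumes $V_{g,n}=\int_{\Mbar_{g,n}}\exp(2\pi^2\kappa)$ satisfy
\[
  \frac{V_{g-1,2}}{V_{g,0}}=1+O(1/g),\qquad\sum_{j=1}^{g-1}\frac{V_{j,1}V_{g-j,1}}{V_{g,0}}=O(1/g).
\]
Here $\kappa$ is formed with the log canonical class of the pointed curve, so that it is compatible with the gluing maps.
\end{fact}

\begin{fact}[Khovanskii--Teissier, {\cite[\S1.6]{Laz04}}]\label{fact:KT}
If $L$ and $M$ are nef classes on a projective variety of dimension $d$, then the numbers $s_j=L^j\cdot M^{d-j}$ satisfy $s_j^2\geq s_{j-1}s_{j+1}$ and $s_js_0^{j-1}\leq s_1^j$.
\end{fact}

\subsection{Complete metrics on the base}

\begin{lemma}\label{lem:metric}
Let $(B,D)$ be as in Set-up~\ref{setup}. Let $H$ be an ample $\mathbb Q$-divisor such that $H-(K_B+D)$ is ample, and let $\theta\in2\pi c_1(H)$ be a K\"ahler form. Then $V$ carries a complete K\"ahler metric $\omega=\theta+d\eta$ of finite volume, such that $\Ric(\omega)\geq-\omega$ and such that $\theta$ and $\eta$ are bounded with respect to $\omega$.
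\end{lemma}

\begin{proof}
This is the standard construction of \cite{Kob84}, with a twist. Let $s_j$ define the components $D_j$ of $D$. Choose Hermitian metrics on $\mathcal O_B(D_j)$ for which the $|s_j|$ are small enough, and set $\varphi=-\sum_j\log(\log|s_j|^2)^2$. Then $\omega_0=\theta+\ddbar\varphi$ is a complete K\"ahler metric of Poincar\'e type on $V$. It has finite volume and bounded geometry, and $\theta$ and $\bar\partial\varphi$ are bounded with respect to it.

Choose a K\"ahler form $\alpha\in2\pi c_1(H-K_B-D)$ and a smooth volume form $\Omega$ on $B$ with $\ddbar\log\big(\Omega/\prod|s_j|^2\big)=\theta-\alpha$ on $V$. The volume form $\Psi=e^\varphi\,\Omega/\prod|s_j|^2$ satisfies $\ddbar\log\Psi=\omega_0-\alpha$, and $\log(\Psi/\omega_0^d)$ is bounded with all its derivatives in quasi-coordinates. By \cite{CY80,Kob84} the equation
\[
  (\omega_0+\ddbar u)^d=e^u\Psi
\]
has a solution $u$, bounded with all its derivatives in quasi-coordinates, for which $\omega=\omega_0+\ddbar u$ is uniformly equivalent to $\omega_0$. Then $\Ric(\omega)=-\omega+\alpha$, and we take $\eta=i\bar\partial(\varphi+u)$.
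\end{proof}

\section{Curvature estimates}\label{sec:curvature}

Throughout this section $F$ is a fixed curve as in Notation~\ref{not:curve}.

\subsection{A mean value inequality}

\begin{lemma}\label{lem:mean}
For every $q\in H^0(F,\omega_F^2)$ we have $G\big(|q|_\gamma^2\big)\geq\frac49\,|q|_\gamma^2$ at every point of $F$.
\end{lemma}

\begin{proof}
Uniformize $F$ by the unit disc so that the given point is the image of $0$. With $y=1-|z|^2$ we have $\gamma=2y^{-2}$ and $\partial_z\partial_{\bar z}y^k=k(k-1)y^{k-2}-k^2y^{k-1}$. Hence
\[
  (1+\Box)y^2=2y^3,\qquad(1+\Box)y^3=-2y^3+\tfrac92y^4,
\]
and therefore
\begin{equation}\label{eq:model}
  (1+\Box)\Big(\tfrac29\big(y^2+y^3\big)\Big)=y^4.
\end{equation}

On the disc $|q|^2_\gamma=\frac14y^4|q(z)|^2$. Let $b$ be the value of this function at $0$. Since $|q(z)|^2$ is subharmonic, the average of $|q|^2_\gamma$ over rotations is at least $by^4$. Let $u$ be the average over rotations of the lift of $G(|q|^2_\gamma)$. Rotations commute with $\Box$, so $u\geq0$ and $(1+\Box)u\geq by^4$. By \eqref{eq:model}, the function
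\[
  w=u-\tfrac29\,b\,(y^2+y^3)
\]
satisfies $(1+\Box)w\geq0$ and $\liminf_{|z|\to1}w\geq0$. If $w$ took a negative value, it would attain a negative minimum in the disc. At that point $\Box w\leq0$, so $(1+\Box)w<0$, a contradiction. Thus $w(0)\geq0$, which says that $G(|q|^2_\gamma)(0)=u(0)\geq\frac49b$.
\end{proof}

\subsection{Sums of bisectional curvatures}

\begin{notation}\label{not:phi}
Let $A_i=\bar q_i/\gamma$, for $1\leq i\leq N$, be harmonic Beltrami differentials on $F$. They need not be orthogonal or linearly independent. Set
\[
  \phi_{ij}=q_i\bar q_j\gamma^{-2}=\bar A_iA_j,\qquad\rho=\sum_i\phi_{ii},\qquad E=\int_F\rho\,dA=\sum_ih(A_i,A_i).
\]
At each point the matrix $(\phi_{ij})$ is positive semidefinite of rank at most one. In particular $\sum_{i,j}|\phi_{ij}|^2=\rho^2$.
\end{notation}

\begin{lemma}\label{lem:energy}
We have $\sum_{i,j}\langle\Box\phi_{ij},\phi_{ij}\rangle\leq2\langle\rho,\rho\rangle$.
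\end{lemma}

\begin{proof}
Write $\nabla q=\partial_zq-2q\,\partial_z\log\gamma$ and $\tau=\gamma^{-3}\sum_i|\nabla q_i|^2$. Then
\[
  \partial_z\phi_{ij}=(\nabla q_i)\,\bar q_j\gamma^{-2},\qquad\partial_{\bar z}\nabla q_i=-2\gamma q_i .
\]
These two identities give $-\Box\rho=\tau-2\rho$. Integrating by parts, we find
\[
  \sum_{i,j}\langle\Box\phi_{ij},\phi_{ij}\rangle=\sum_{i,j}\int_F\gamma^{-1}|\partial_z\phi_{ij}|^2\,dA=\int_F\tau\rho\,dA=2\langle\rho,\rho\rangle-\langle\Box\rho,\rho\rangle ,
\]
and $\langle\Box\rho,\rho\rangle\geq0$.
\end{proof}

\begin{proposition}\label{prop:curvature}
Assume that $A_1,\dots,A_N$ span a space of dimension at most $v$. Then, with $c_v$ as in \eqref{eq:cv},
\[
  \sum_{i,j}R(A_i,\bar A_i,A_j,\bar A_j)\geq\frac{E^2}{c_v\,a}.
\]
\end{proposition}

\begin{proof}
By Fact~\ref{fact:curvature}, the left hand side equals $\langle G\rho,\rho\rangle+S$, where
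\[
  S=\sum_{i,j}\langle G\phi_{ij},\phi_{ij}\rangle .
\]
Projecting $\rho$ to the constant functions gives
\begin{equation}\label{eq:constant}
  \langle G\rho,\rho\rangle\geq E^2/a,\qquad\langle\rho,\rho\rangle\geq E^2/a .
\end{equation}
Since $1/c_v=1+\max\big\{\frac49,\frac{v+1}{3v-1}\big\}$, it remains to prove that
\begin{equation}\label{eq:S}
  S\geq\frac49\cdot\frac{E^2}a\qquad\text{and}\qquad S\geq\frac{v+1}{3v-1}\cdot\frac{E^2}a .
\end{equation}

For the first inequality, apply Lemma~\ref{lem:mean} to every linear combination of the $q_i$. This shows that the Hermitian matrix $(G\phi_{ij}-\frac49\phi_{ij})$ is positive semidefinite at each point of $F$. The trace of a product of two positive semidefinite matrices is non-negative, so pointwise
\[
  \sum_{i,j}(G\phi_{ij})\,\overline{\phi_{ij}}\geq\frac49\sum_{i,j}|\phi_{ij}|^2=\frac49\rho^2 .
\]
Now integrate and use \eqref{eq:constant}.

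For the second inequality, let $t$ be a real number. For $\ell\geq0$ the quantity
\[
  \frac1{1+\ell}-2t+t^2(1+\ell)=\frac{(1-t(1+\ell))^2}{1+\ell}
\]
is non-negative, and at $\ell=0$ it equals $(1-t)^2$. Expanding a smooth function $\phi$ in eigenfunctions of $\Box$, we obtain
\[
  \langle G\phi,\phi\rangle\geq(2t-t^2)\langle\phi,\phi\rangle-t^2\langle\Box\phi,\phi\rangle+\frac{(1-t)^2}a\Big|\int_F\phi\,dA\Big|^2 .
\]
We sum this over $\phi=\phi_{ij}$. The matrix $(\int_F\phi_{ij}\,dA)$ is Hermitian, of rank at most $v$ and of trace $E$. So the sum of the squared absolute values of its entries is at least $E^2/v$. Together with Lemma~\ref{lem:energy}, this yields
\[
  S\geq(2t-3t^2)\langle\rho,\rho\rangle+\frac{(1-t)^2}v\cdot\frac{E^2}a .
\]
Take $t=(v-1)/(3v-1)$. Then $2t-3t^2\geq0$, and \eqref{eq:constant} gives
\[
  S\geq\frac{(v-1)(3v+1)+4v}{(3v-1)^2}\cdot\frac{E^2}a=\frac{v+1}{3v-1}\cdot\frac{E^2}a .\qedhere
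\]
\end{proof}

\section{A Schwarz lemma for families of curves}\label{sec:schwarz}

For a K\"ahler form $\omega$ on a manifold of dimension $d$, we define $\tr_\omega\beta$ by $(\tr_\omega\beta)\,\omega^d=d\cdot\beta\wedge\omega^{d-1}$ and we set $\Delta=\tr_\omega\ddbar$.

\begin{theorem}\label{thm:schwarz}
Let $(M,\omega)$ be a complete K\"ahler manifold with $\Ric(\omega)\geq-\omega$. Assume that $M$ carries a smooth family of curves of genus $g\geq2$ whose Kodaira--Spencer map has rank at most $v$ everywhere. Then
\[
  \tr_\omega\WP\leq4\pi(g-1)\,c_v .
\]
\end{theorem}

\begin{proof}
Set $E=\tr_\omega\WP$. Locally the family is induced by a holomorphic map to Teichm\"uller space. At a given point, let $A_1,\dots,A_d$ be the images of a unitary frame that diagonalizes $\Ric(\omega)$, with eigenvalues $r_i\geq-1$. Then $E=\sum_ih(A_i,A_i)$. The Chern--Lu formula \cite{Lu68,Yau78}, with its non-negative gradient term omitted, and Proposition~\ref{prop:curvature} give
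\begin{equation}\label{eq:chernlu}
  \Delta E\geq\sum_ir_i\,h(A_i,A_i)+\sum_{i,j}R(A_i,\bar A_i,A_j,\bar A_j)\geq-E+\frac{E^2}{c_va}.
\end{equation}

We conclude as in \cite{Yau78}. The function $w=(1+E)^{-1/2}$ takes values in $(0,1]$ and satisfies $w^4\Delta E=6|\partial w|^2-2w\Delta w$. As $M$ is complete with Ricci curvature bounded below, the Omori--Yau maximum principle provides a sequence of points along which $w\to\inf w$, $|\partial w|\to0$ and $\liminf\Delta w\geq0$. Along this sequence $E\to\sup E$ and, by \eqref{eq:chernlu},
\[
  \limsup\frac{E^2/(c_va)-E}{(1+E)^2}\leq0 .
\]
Hence $\sup E$ is finite and at most $c_va$.
\end{proof}

\section{Higher dimensional Arakelov inequalities}\label{sec:arakelov}

\subsection{The upper bound}
The next statement does not require $K_B+D$ to be nef. It applies to every sufficiently large multiple of an ample divisor.

\begin{theorem}\label{thm:precise}
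In Set-up~\ref{setup}, assume that $\Var(f)\leq v$. Let $H$ be a nef $\mathbb Q$-divisor on $B$ such that $H-(K_B+D)$ is nef. Then
\begin{align}
  \kappa_f^{\,j}\cdot H^{d-j}&\leq\Big(\frac{4(g-1)\,c_v}d\Big)^{j}H^d&&\text{for }1\leq j\leq d,\label{eq:kappa}\\
  \mu_H\big(f_*\omega^m_{X/B}\big)&\leq m\,c_v\,\frac{H^d}d&&\text{for }m\geq2.\label{eq:slope}
\end{align}
\end{theorem}

\begin{proof}
Both inequalities are continuous in $H$. After adding a small ample $\mathbb Q$-divisor, we may assume that $H$ and $H-(K_B+D)$ are ample. Embed $B$ by a very ample multiple $kH$. Let $\omega_{\mathrm{FS}}\in c_1(kH)$ be the Fubini--Study form and set $\theta=\frac{2\pi}k\omega_{\mathrm{FS}}$. Let $\omega=\theta+d\eta$ be the metric of Lemma~\ref{lem:metric}.

The rank of the Kodaira--Spencer map at any point of $V$ is at most $\Var(f)$. So Theorem~\ref{thm:schwarz} applies, and after integration it gives
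\begin{equation}\label{eq:integrated}
  d\cdot\int_V\WP\wedge\omega^{d-1}\leq4\pi(g-1)\,c_v\int_V\omega^d .
\end{equation}
It also shows that $\WP$ is bounded with respect to $\omega$.

We now compute the two integrals. For $p\geq1$ the form $\omega^p-\theta^p$ is the differential of $\eta\wedge\sum_{l=0}^{p-1}\omega^l\wedge\theta^{p-1-l}$. Thus $\omega^d-\theta^d$ and $\WP\wedge(\omega^{d-1}-\theta^{d-1})$ are bounded forms with bounded primitives, on a complete manifold of finite volume. By Gaffney's version of Stokes' theorem \cite{Gaf54}, their integrals vanish. In particular $\int_V\omega^d=(2\pi)^dH^d$.

By Crofton's formula, the integral of the non-negative form $\WP\wedge\omega_{\mathrm{FS}}^{d-1}$ over $V$ is the average of $\int_{C\cap V}\WP$ over the curves $C$ cut out by $d-1$ hyperplanes. A general such curve is smooth and meets $V$. Fact~\ref{fact:class} gives $\int_{C\cap V}\WP=2\pi^2\kappa_f\cdot(kH)^{d-1}$. Therefore
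\[
  \int_V\WP\wedge\omega^{d-1}=\int_V\WP\wedge\theta^{d-1}=2\pi^2(2\pi)^{d-1}\,\kappa_f\cdot H^{d-1}.
\]
Substituting in \eqref{eq:integrated} proves \eqref{eq:kappa} for $j=1$. The other values of $j$ follow from Fact~\ref{fact:KT}, because $\kappa_f$ is nef.

Finally, apply Fact~\ref{fact:classes} to a general curve $C$ as above. For $m\geq2$ we have $g\leq m(g-1)$, and so
\[
  c_1\big(f_*\omega^m_{X/B}\big)\cdot H^{d-1}\leq\Big(\frac g{4(g-1)}+\binom m2\Big)\kappa_f\cdot H^{d-1}\leq\frac{m(2m-1)}4\,\kappa_f\cdot H^{d-1}.
\]
The rank of $f_*\omega^m_{X/B}$ is $(2m-1)(g-1)$. Hence \eqref{eq:slope} follows from \eqref{eq:kappa}.
\end{proof}

\subsection{The universal curve}

\begin{notation}\label{not:level}
Let $g\geq3$. By \cite{Loo94} there is a smooth projective variety with a finite morphism onto $\Mbar_g$ that is \'etale over the stack $\cM_g$, and whose boundary has normal crossings. Blowing up strata of the boundary, we obtain a pair $(B,D)$ and a stable family $f$ as in Set-up~\ref{setup}, with $d=\Var(f)=3g-3$. The cover is ramified only along the boundary and the blow-ups are log crepant. So $H=K_B+D$ is the pullback of $K_{\Mbar_g}+\delta$. Omitting pullbacks, Fact~\ref{fact:classes} gives
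\begin{equation}\label{eq:H}
  H=\kappa+\lambda=\tfrac{13}{12}\kappa+\tfrac1{12}\delta .
\end{equation}
In particular both $H$ and $\kappa=\kappa_f$ are nef and big.
\end{notation}

\begin{theorem}\label{thm:sharp}
For the families of Notation~\ref{not:level} there are numbers $\epsilon_g=\frac{\pi^2}{13d}\big(1+O(1/g)\big)$ such that
\begin{align}
  \frac{\kappa\cdot H^{d-1}}{4(g-1)}&\geq\frac9{13\,(1+\epsilon_g)}\cdot\frac{H^d}d,\label{eq:sharp1}\\
  H^d&\leq(1+\epsilon_g)^d\big(\tfrac{13}{12}\big)^d\kappa^d .\label{eq:sharp2}
\end{align}
\end{theorem}

\begin{proof}
The class $\delta$ is one half of the sum of the pushforwards of $\Mbar_{g-1,2}$ and of $\Mbar_{j,1}\times\Mbar_{g-j,1}$, for $1\leq j\leq g-1$, under the gluing maps. Hence on $\Mbar_g$
\[
  \frac{(2\pi^2)^{d-1}}{(d-1)!}\,\delta\cdot\kappa^{d-1}=\frac12\Big(V_{g-1,2}+\sum_{j=1}^{g-1}V_{j,1}V_{g-j,1}\Big),\qquad\frac{(2\pi^2)^d}{d!}\,\kappa^d=V_{g,0}.
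\]
Ratios of intersection numbers are the same on $B$ as on $\Mbar_g$. By Fact~\ref{fact:volumes},
\[
  \epsilon_g:=\frac{\delta\cdot\kappa^{d-1}}{13\,\kappa^d}=\frac{\pi^2}{13d}\big(1+O(1/g)\big).
\]
Set $s_j=H^j\cdot\kappa^{d-j}>0$. By \eqref{eq:H} we have $s_1/s_0=\frac{13}{12}(1+\epsilon_g)$, and by Fact~\ref{fact:KT} every ratio $s_{j+1}/s_j$ is at most this number. The product of all these ratios gives \eqref{eq:sharp2}. The last ratio gives \eqref{eq:sharp1}, since $4(g-1)=\frac43d$.
\end{proof}

\begin{remark}[Fibers of higher dimension]\label{rem:higher}
The $n$-fold fiber product $f^n:X^n\to B$ is a stable family of canonical volume $\nu=n!\,(2g-2)^n$, and
\[
  f^n_*\big(K_{X^n/B}^{n+1}\big)=n(n+1)\,\nu\cdot\frac{\kappa_f}{4(g-1)} .
\]
Suppose that an inequality $f_*(K_{X/B}^{n+1})\cdot H^{d-1}\leq c\,n(n+1)\,\nu H^d/d$ holds for all $d$ and all stable families of $n$-folds of maximal variation that are smooth over $V$, with $H=K_B+D$ nef. Then Theorem~\ref{thm:sharp} forces $c\geq9/13$. The coefficient in \cite{Pfa26,Xu26} corresponds to $c=d/(d+1)$. So for every $n$ it has the correct order of magnitude in $d$.
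\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
If $H=K_B+D$ is nef, then $\mu_H(\Omega^1_B(\log D))=H^d/d$. So the upper bound is \eqref{eq:slope}.

By Fact~\ref{fact:classes}, $\frac1m\mu_H(f_*\omega^m_{X/B})$ tends to $\kappa_f\cdot H^{d-1}/(4(g-1))$ as $m\to\infty$. For $v\geq6$, let $g$ be the largest integer with $3g-3\leq v$. Then \eqref{eq:sharp1} gives
\[
  \mathfrak a(v)\geq\frac9{13\,(1+\epsilon_g)}=\frac9{13}-O(1/v).
\]
Since $\mathfrak a(v)\geq0$, the remaining values of $v$ are covered by enlarging $C$. Finally, $\frac{3v-1}{4v}<\frac v{v+1}$ is equivalent to $(v-1)^2>0$. \qed

\subsection{Proof of Theorem~\ref{thm:height}}
Inequality \eqref{eq:height} is \eqref{eq:kappa} with $H=K_B+D$, $j=d$ and $c_v\leq9/13$. For the families of Notation~\ref{not:level} it reads $\kappa^d\leq(12/13)^dH^d$. By \eqref{eq:sharp2}, the ratio of the two sides is at most $(1+\epsilon_g)^d$, which tends to $e^{\pi^2/13}$. \qed

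\subsection{Proof of Theorem~\ref{thm:KE}}
We work on the finite \'etale cover $V\to\cM_g$ of Notation~\ref{not:level}, where $\KE$ is complete. Set $\hat\omega=\frac{13}{12\pi}\WP$. By Theorem~\ref{thm:schwarz},
\[
  \sum_ix_i=\tr_{\KE}\hat\omega\leq\frac{13}{12\pi}\cdot4\pi(g-1)\cdot\frac9{13}=d .
\]
This is the first assertion. Since $\hat\omega^d=\big(\prod_ix_i\big)\KE^d$, it implies that
\[
  \exp\Big(\sum_i(x_i-1-\log x_i)\Big)\,\hat\omega^d\leq\KE^d .
\]
So the average in the statement is at most $\int_V\KE^d\big/\int_V\hat\omega^d$.

The Weil--Petersson volume is $\int_V\WP^d=(2\pi^2)^d\kappa^d$, see \cite{Wol90,Mir13}. Thus the denominator equals $(2\pi)^d(13/12)^d\kappa^d$.

For the numerator, take a polydisc around a point of $D$ on which $D=\{z_1\cdots z_r=0\}$, and write $\KE^d$ as $e^\psi|z_1\cdots z_r|^{-2}$ times the Euclidean volume form. Then $\ddbar\psi=\KE$ outside $D$. By the Ahlfors--Schwarz lemma for volume forms, $\KE^d$ is at most a constant multiple of the Poincar\'e volume form of the punctured polydisc. So $\psi$ is locally bounded above near $D$, and it extends as a plurisubharmonic function. Consequently $\KE$ extends to a closed positive current in the class $2\pi c_1(H)$. The Monge--Amp\`ere mass of the absolutely continuous part of such a current is at most the volume of its class \cite{Bou02}. Hence $\int_V\KE^d\leq(2\pi)^dH^d$.

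By \eqref{eq:sharp2} the average is therefore at most $(1+\epsilon_g)^d$, which tends to $e^{\pi^2/13}$. \qed

\end{document}
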